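\documentclass[12pt]{amsart}
\usepackage{amssymb,mathabx,times}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Example}{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Two-state free evolution]{Two-state free evolution via monotone convolution with a semicircle law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc{J}$ be the coefficient stripping map. Anshelevich constructed two-state free convolution semigroups $\set{(\wt{\mu}_t, \mu_t)}$ with $\mc{J}[\wt{\mu}_t] = \wt{\rho} \boxplus \omega^{\boxplus (t/p)}$, and proved that all compactly supported semigroups with $\Var[\wt{\mu}_1] > 0$ arise in this way. We give a short proof of this theorem. It uses neither multivariate power series nor the Bercovici--Voiculescu superconvergence theorem: $\omega$ is a probability measure because it is the monotone convolution of a semicircle law with a freely infinitely divisible law. The same argument works whenever $\wt{\rho}$ has compact support, and an example shows that finite variance of the semigroup is not enough.
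\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\mf{R}$ with mean $\beta$ and finite variance $\gamma > 0$. The first step in the continued fraction expansion of its Cauchy transform,
\[
G_\mu(z) = \frac{1}{z - \beta - \gamma G_{\mc{J}[\mu]}(z)},
\]
produces another probability measure $\mc{J}[\mu]$. When $\mu$ has moments of all orders, $\mc{J}$ deletes its first pair of Jacobi parameters, which explains the name \emph{coefficient stripping}.

Stripping turns a free convolution semigroup of finite, non-zero variance into the free convolution of a fixed measure with a semigroup of semicircle laws. This was shown in \cite{Ans13,Ans15}, building on \cite{BN08}. The main theorem of Anshelevich's paper \cite{Ans15} (Theorem~2 there; we use the numbering of the arXiv version) treats two-state free convolution semigroups $\set{(\wt{\mu}_t, \mu_t) : t \geq 0}$. Its direct part starts from $p > 0$ and two probability measures $\omega, \wt{\rho}$ whose subordination distribution $\omega \boxright \wt{\rho}$ is freely infinitely divisible, and produces a semigroup with
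\begin{equation}
\label{Eq:Intro}
\mc{J}[\wt{\mu}_t] = \wt{\rho} \boxplus \omega^{\boxplus (t/p)}.
\end{equation}
Its converse part says that every compactly supported semigroup with $\Var[\wt{\mu}_1] > 0$ is obtained in this way. The purpose of this article is to give a simpler proof of the whole theorem, which appears below as Theorem~\ref{Thm:Main}.

The difficulty lies in the converse. The Voiculescu transform of $\omega$ is forced to be
\[
\phi_\omega = p \, \phi_{\mu_1} \circ F_{\wt{\rho}}^{-1},
\]
and one has to show that for some $p$ this function belongs to a \emph{positive} measure. In general it is defined only outside a disc. We compose it with the reciprocal Cauchy transform $F_\sigma$ of a semicircle law $\sigma$, chosen so that the range of $F_\sigma$ misses that disc. For large $p$, the function $(\phi_\omega - \phi_\sigma) \circ F_\sigma$ maps the whole upper half-plane to the lower one, and so is the Voiculescu transform of a freely infinitely divisible law $\lambda$. The measure we want is then the monotone convolution
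\[
\omega = \sigma \rhd \lambda.
\]
This step is Proposition~\ref{Prop:Criterion} and Corollary~\ref{Cor:Large-p}. Apart from textbook properties of Cauchy transforms, it uses only the free L\'evy--Khintchine theorem.

The end of Section~\ref{Section:Results} examines the hypothesis of compact support. The converse survives for an arbitrary free convolution semigroup $\set{\mu_t}$ as long as $\wt{\rho}$ is compactly supported. On the other hand, it can fail for semigroups of finite variance, which settles a question left open in the introduction of \cite{Ans15}.

We close the introduction by comparing the argument with earlier work. In \cite{Ans15}, the converse is proved in two stages. Identities for power series in non-commuting variables (Propositions~7 and~8, Corollary~9) give a linear functional $\tau$, not necessarily positive, with $\tau \boxright \wt{\rho} = \mu_1$. Positivity of $\tau^{\boxplus p}$ for large $p$ (Lemma~7) is then deduced from Theorem~2 of Bercovici and Voiculescu \cite{BV95}. That theorem rests on a study of the curve along which a perturbation of $z + 1/z$ is real. The same method is set out in \cite{BG04}, and related regions are used in \cite{CG11} to characterize polynomial $R$-transforms. We use none of these results in the proof, and we prove the required positivity directly. (The finer information on densities in \cite{BV95} is not needed, and is not recovered.)

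Several ingredients are taken from elsewhere. The direct part is proved as in \cite{Ans15}, through the identity $\mc{J}[\wt{\mu}_t] = \wt{\rho} \rhd \mu_t$. Lemmas~\ref{Lemma:Monotone} and~\ref{Lemma:Semigroups} are known, and we include their proofs for completeness. The observation that $F_\sigma$ omits a disc occurs in Example~1 of \cite{Ans15}, which credits a discussion with Belinschi. There it serves to check that a particular subordination distribution is infinitely divisible. What we add is its use to prove positivity.

\section{Background}
\label{Section:Background}

\begin{Notation}
We write $\mc{P}$ for the set of probability measures on $\mf{R}$, $m[\nu]$ and $\Var[\nu]$ for the mean and variance of $\nu$, and $\mf{C}^{\pm}$ for the open upper and lower half-planes. For $\nu \in \mc{P}$ and $z \in \mf{C}^+$,
\[
G_\nu(z) = \int_{\mf{R}} \frac{d\nu(x)}{z - x}, \qquad F_\nu(z) = \frac{1}{G_\nu(z)}.
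\]
Inverses of functions are taken with respect to composition.
\end{Notation}

\subsection{Transforms}

The following facts are standard, see \cite{Maa92} and Section~5 of \cite{BV93}. An analytic map $G : \mf{C}^+ \to \mf{C}^- \cup \mf{R}$ equals $G_\nu$ for some $\nu \in \mc{P}$ if and only if $iy \, G(iy) \to 1$ as $y \to \infty$. In that case $\Im F_\nu(z) \geq \Im z$, and $F_\nu(z)/z \to 1$ as $z \to \infty$ non-tangentially. Weak convergence in $\mc{P}$ is equivalent to pointwise convergence of the functions $F_\nu$.

For every $a > 0$, the inverse $F_\nu^{-1}$ is defined on a truncated cone $\set{x + iy : \abs{x} < a y, \ y > b}$, and $F_\nu^{-1}(z)/z \to 1$ there. Identities involving such inverses are understood to hold on a truncated cone. The Voiculescu transform
\[
\phi_\nu(z) = F_\nu^{-1}(z) - z
\]
determines $\nu$. The point mass $\delta_\beta$ has Voiculescu transform $\beta$, and the centered semicircle law of variance $\gamma$ has Voiculescu transform $\gamma/z$.

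Call a function \emph{regular at infinity} if for large $\abs{z}$ it is the sum of a convergent series $\sum_{n \geq 0} a_n z^{-n}$ with real coefficients. If $\nu$ has compact support, then $z - F_\nu(z)$ and $\phi_\nu(z)$ are regular at infinity, and both have $a_0 = m[\nu]$ and $a_1 = \Var[\nu]$. In particular $F_\nu^{-1}(z) = z + O(1)$. So if $f$ is regular at infinity, then so is $f \circ F_\nu^{-1}$, with the same $a_0$ and $a_1$.

\subsection{Convolutions}

The free, Boolean, and monotone convolutions are the operations on $\mc{P}$ given by
\[
\phi_{\nu \boxplus \lambda} = \phi_\nu + \phi_\lambda, \qquad
F_{\nu \uplus \lambda}(z) = F_\nu(z) + F_\lambda(z) - z, \qquad
F_{\nu \rhd \lambda} = F_\nu \circ F_\lambda.
\]
Note that $\nu \rhd \lambda$ is a probability measure simply because $G_\nu \circ F_\lambda$ satisfies the criterion above. The powers $\nu^{\boxplus t}$ and $\nu^{\uplus t}$ correspond to multiplying $\phi_\nu$ and $z - F_\nu(z)$, respectively, by $t$. The \emph{two-state free convolution} $\boxplus_c$ acts on pairs $(\wt{\mu}, \mu)$ of probability measures. It is the free convolution in the second component, and it adds the transforms
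\[
\phi_{\wt{\mu}, \mu} = (\mathrm{id} - F_{\wt{\mu}}) \circ F_\mu^{-1},
\]
see \cite{Kry07,Wan11}. All convolution semigroups are indexed by $t \geq 0$ and are weakly continuous.

Let $\mc{ID}^\boxplus$ be the set of freely infinitely divisible laws. The free convolution semigroups are exactly the families $\mu_t = \mu^{\boxplus t}$ with $\mu \in \mc{ID}^\boxplus$. We use the free L\'evy--Khintchine theorem in the following form (Theorem~5.10 of \cite{BV93}): \emph{a function is the Voiculescu transform of a law in $\mc{ID}^\boxplus$ if and only if it extends to an analytic map $\psi : \mf{C}^+ \to \mf{C}^- \cup \mf{R}$ such that $\psi(z)/z \to 0$ as $z \to \infty$ non-tangentially.}

\begin{Defn}
By Proposition~2.2 of \cite{Maa92}, $\mu \in \mc{P}$ has mean $\beta$ and finite variance $\gamma > 0$ if and only if
\begin{equation}
\label{Eq:Stripping}
F_\mu(z) = z - \beta - \gamma G_\nu(z)
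\end{equation}
for some $\nu \in \mc{P}$, and every $\nu \in \mc{P}$ occurs. We then set $\mc{J}[\mu] = \nu$. The measure $\mu$ obtained for $\beta = 0$, $\gamma = 1$ is denoted $\Phi[\nu]$. Thus \eqref{Eq:Stripping} can also be written as $\mu = \delta_\beta \uplus \Phi[\nu]^{\uplus \gamma}$.
\end{Defn}

\begin{Defn}
For $\omega, \nu \in \mc{P}$, the \emph{subordination distribution} $\omega \boxright \nu$ is the unique $\lambda \in \mc{P}$ with $\nu \rhd \lambda = \nu \boxplus \omega$, see \cite{Len07,Nic09}.
\end{Defn}

The first lemma is a form of the usual formula for subordination distributions; compare \cite{Nic09}, \cite{AH16}, and Lemma~1 of \cite{Ans15}.

\begin{Lemma}
\label{Lemma:Monotone}
For $\nu, \lambda \in \mc{P}$,
\[
\phi_{\nu \rhd \lambda} = \phi_\nu + \phi_\lambda \circ F_\nu^{-1}.
\]
Consequently, $\lambda = \omega \boxright \nu$ if and only if $\phi_\omega = \phi_\lambda \circ F_\nu^{-1}$.
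\end{Lemma}

\begin{proof}
We have $F_{\nu \rhd \lambda}^{-1} = F_\lambda^{-1} \circ F_\nu^{-1} = F_\nu^{-1} + \phi_\lambda \circ F_\nu^{-1}$. Subtract $z$ to get the formula, and compare it with $\phi_{\nu \boxplus \omega} = \phi_\nu + \phi_\omega$.
\end{proof}

The second lemma is the description of two-state semigroups from \cite{Kry07,Wan11}, in the form given to it in Lemma~4 of \cite{Ans15}.

\begin{Lemma}
\label{Lemma:Semigroups}
\begin{enumerate}
\item
Let $\set{\mu_t}$ be a free convolution semigroup, $\wt{\beta} \in \mf{R}$, $\wt{\gamma} > 0$, and $\wt{\rho} \in \mc{P}$. Put
\begin{equation}
\label{Eq:Semigroup}
\wt{\mu}_t = \delta_{\wt{\beta} t} \uplus \Phi[\wt{\rho} \rhd \mu_t]^{\uplus \wt{\gamma} t}.
\end{equation}
Then $\set{(\wt{\mu}_t, \mu_t)}$ is a two-state free convolution semigroup. For $t > 0$, $\wt{\mu}_t$ has mean $\wt{\beta} t$ and variance $\wt{\gamma} t$, and $\mc{J}[\wt{\mu}_t] = \wt{\rho} \rhd \mu_t$.
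\item
Every two-state free convolution semigroup of compactly supported measures with $\Var[\wt{\mu}_1] > 0$ has this form, with $\wt{\rho}$ compactly supported.
\end{enumerate}
\end{Lemma}

\begin{proof}
Equation~\eqref{Eq:Semigroup} means that
\begin{equation}
\label{Eq:Semigroup-F}
z - F_{\wt{\mu}_t}(z) = \wt{\beta} t + \wt{\gamma} t \, g(F_{\mu_t}(z))
\end{equation}
with $g = G_{\wt{\rho}}$. So $\wt{\mu}_t$ is weakly continuous in $t$, and $\phi_{\wt{\mu}_t, \mu_t} = t (\wt{\beta} + \wt{\gamma} G_{\wt{\rho}})$ is additive in $t$. The rest of (a) is read off from \eqref{Eq:Stripping}.

For (b), let $\wt{\beta} = m[\wt{\mu}_1]$ and $\wt{\gamma} = \Var[\wt{\mu}_1]$, and define $g$ by $\phi_{\wt{\mu}_1, \mu_1} = \wt{\beta} + \wt{\gamma} g$. Then $g(z) = 1/z + O(z^{-2})$ is regular at infinity; say its series converges for $\abs{z} > M$. For rational $t > 0$, additivity gives $\phi_{\wt{\mu}_t, \mu_t} = t \phi_{\wt{\mu}_1, \mu_1}$, which is \eqref{Eq:Semigroup-F} on a truncated cone. Since $\Im F_{\mu_t}(z) \geq \Im z$, that identity holds on the half-plane $\Im z > M$, and by weak continuity it holds there for all $t \geq 0$.

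It follows that for $t > 0$, $g \circ F_{\mu_t}$ extends to an analytic map $\mf{C}^+ \to \mf{C}^- \cup \mf{R}$. As $t \to 0$ we have $\mu_t \to \delta_0$, so these maps converge to $g$ for $\Im z > M$. By Montel's theorem $g$ also has such an extension, and therefore $g = G_{\wt{\rho}}$ for some $\wt{\rho} \in \mc{P}$. Since $g$ is analytic and real on $\mf{R} \setminus [-M, M]$, Stieltjes inversion shows that $\wt{\rho}$ is supported in $[-M, M]$.
\end{proof}

\section{Complex-analytic results}
\label{Section:Results}

\begin{Prop}
\label{Prop:Criterion}
Let $R > 0$, and let $\phi$ be analytic on $\Omega_R = \set{z \in \mf{C}^+ : \abs{z} > R}$. Suppose that $\phi(z)/z \to 0$ as $z \to \infty$ non-tangentially, and that
\begin{equation}
\label{Eq:Criterion}
\Im \phi(z) \leq R^2 \Im (1/z), \qquad z \in \Omega_R.
\end{equation}
Then $\phi$ is the Voiculescu transform of a probability measure.
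\end{Prop}

\begin{proof}
Let $\sigma$ be the centered semicircle law of variance $R^2$, so that $\phi_\sigma(z) = R^2/z$. For $z \in \mf{C}^+$, the point $w = F_\sigma(z) \in \mf{C}^+$ satisfies $z = w + R^2/w$. Hence
\[
0 < \Im z = \bigl( 1 - R^2/\abs{w}^2 \bigr) \Im w,
\]
and $w \in \Omega_R$. Therefore
\[
\psi = (\phi - \phi_\sigma) \circ F_\sigma
\]
is analytic on all of $\mf{C}^+$. It satisfies $\Im \psi \leq 0$ by \eqref{Eq:Criterion}, and $\psi(z)/z \to 0$ non-tangentially. So $\psi = \phi_\lambda$ for some $\lambda \in \mc{ID}^\boxplus$, and by Lemma~\ref{Lemma:Monotone},
\[
\phi_{\sigma \rhd \lambda} = \phi_\sigma + \psi \circ F_\sigma^{-1} = \phi. \qedhere
\]
\end{proof}

\begin{Cor}
\label{Cor:Large-p}
Let $\phi(z) = \beta + \gamma/z + O(z^{-2})$ be regular at infinity, with $\gamma > 0$. Then for all large $p$, $p \phi$ is the Voiculescu transform of a probability measure.
\end{Cor}

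\begin{proof}
The function $h(\zeta) = \phi(1/\zeta)$ is analytic near $0$, is real for real $\zeta$, and has $h'(0) = \gamma$. Choose $R$ so that $h$ is analytic with $\Re h' \geq \gamma/2$ on the disc $\abs{\zeta} < 1/R$. For $z \in \Omega_R$, the point $1/z = x + iy$ lies in this disc and $y < 0$, so
\[
\Im \phi(z) = - \int_y^0 \Re h'(x + is) \,ds \leq \frac{\gamma}{2} \Im (1/z).
\]
Thus Proposition~\ref{Prop:Criterion} applies to $p \phi$ whenever $p \geq 2 R^2/\gamma$.
\end{proof}

\begin{Thm}[Anshelevich \cite{Ans15}]
\label{Thm:Main}
\leavevmode
\begin{enumerate}
\item
Assume that $p > 0$ and that $\omega, \wt{\rho} \in \mc{P}$ satisfy $\omega \boxright \wt{\rho} \in \mc{ID}^\boxplus$. Then for each $t \geq 0$ there is a probability measure, denoted $\wt{\rho} \boxplus \omega^{\boxplus (t/p)}$, whose Voiculescu transform is $\phi_{\wt{\rho}} + (t/p) \phi_\omega$.
\item
In the setting of \textup{(a)}, take any $\wt{\beta} \in \mf{R}$ and $\wt{\gamma} > 0$, and put
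\[
\mu_t = (\omega \boxright \wt{\rho})^{\boxplus (t/p)}, \qquad
\wt{\mu}_t = \delta_{\wt{\beta} t} \uplus \Phi[\wt{\rho} \boxplus \omega^{\boxplus (t/p)}]^{\uplus \wt{\gamma} t}.
\]
Then $\set{(\wt{\mu}_t, \mu_t) : t \geq 0}$ is a two-state free convolution semigroup, $0 < \Var[\wt{\mu}_1] < \infty$, and
\[
\mc{J}[\wt{\mu}_t] = \wt{\rho} \boxplus \omega^{\boxplus (t/p)}, \qquad t > 0.
\]
\item
Every two-state free convolution semigroup $\set{(\wt{\mu}_t, \mu_t) : t \geq 0}$ of compactly supported measures with $\Var[\wt{\mu}_1] > 0$ is given by the formulas in \textup{(b)}, with $\wt{\beta} = m[\wt{\mu}_1]$, $\wt{\gamma} = \Var[\wt{\mu}_1]$, and some $p > 0$ and $\omega, \wt{\rho} \in \mc{P}$ such that $\omega \boxright \wt{\rho} \in \mc{ID}^\boxplus$.
\end{enumerate}
\end{Thm}

(The case $t = 0$ is omitted from the last formula in (b) only because $\wt{\mu}_0 = \delta_0$ cannot be stripped.)

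\begin{proof}
Let $\mu_t = (\omega \boxright \wt{\rho})^{\boxplus (t/p)}$. This is a free convolution semigroup, and by the two statements of Lemma~\ref{Lemma:Monotone},
\[
\phi_{\wt{\rho} \rhd \mu_t}
= \phi_{\wt{\rho}} + (t/p) \, \phi_{\omega \boxright \wt{\rho}} \circ F_{\wt{\rho}}^{-1}
= \phi_{\wt{\rho}} + (t/p) \phi_\omega.
\]
This proves (a), with $\wt{\rho} \boxplus \omega^{\boxplus (t/p)} = \wt{\rho} \rhd \mu_t$. Part (b) is then Lemma~\ref{Lemma:Semigroups}(a).

For (c), Lemma~\ref{Lemma:Semigroups}(b) gives a compactly supported $\wt{\rho}$ for which \eqref{Eq:Semigroup} holds. The function
\[
\phi(z) = \phi_{\mu_1}\bigl(F_{\wt{\rho}}^{-1}(z)\bigr) = m[\mu_1] + \frac{\Var[\mu_1]}{z} + O(z^{-2})
\]
is regular at infinity. If $\Var[\mu_1] > 0$, Corollary~\ref{Cor:Large-p} provides $p > 0$ and $\omega \in \mc{P}$ with $\phi_\omega = p \phi$. If $\Var[\mu_1] = 0$, then $\phi$ is a real constant, and the same holds with $p = 1$ and $\omega = \mu_1$. In both cases $\phi_\omega = \phi_{\mu_p} \circ F_{\wt{\rho}}^{-1}$, so by Lemma~\ref{Lemma:Monotone},
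\[
\omega \boxright \wt{\rho} = \mu_p \in \mc{ID}^\boxplus.
\]
Hence $(\omega \boxright \wt{\rho})^{\boxplus (t/p)}$ is the given $\mu_t$. By the first paragraph $\wt{\rho} \boxplus \omega^{\boxplus (t/p)} = \wt{\rho} \rhd \mu_t$, and so \eqref{Eq:Semigroup} is the formula for $\wt{\mu}_t$ in (b).
\end{proof}

The proof of the theorem is now complete. The rest of the section illustrates the method and its limits. The first example shows that Proposition~\ref{Prop:Criterion} reaches measures which are not freely infinitely divisible, and that it can be sharp.

\begin{Example}
Let $\phi(z) = 1/z + \kappa/z^3$ with $\kappa \in \mf{R}$, and take $R^2 = 1/2$. For $z = r e^{i \theta} \in \Omega_R$,
\[
\frac{\Im z^{-3}}{\Im z^{-1}} = \frac{\sin 3\theta}{r^2 \sin \theta} \in [-2, 6],
\]
so \eqref{Eq:Criterion} holds for $-1/12 \leq \kappa \leq 1/4$. By a result of Chistyakov and G\"otze \cite[Section~2]{CG11}, these are exactly the values of $\kappa$ for which $\phi$ is a Voiculescu transform. For $\kappa \neq 0$ the measure is not in $\mc{ID}^\boxplus$, since $\Im \phi$ takes positive values in $\mf{C}^+$ near $0$.
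\end{Example}

\begin{Prop}
Let $\wt{\rho}$ be compactly supported, and let $\set{\mu_t}$ be any free convolution semigroup. Then the semigroup defined by \eqref{Eq:Semigroup} satisfies the conclusion of Theorem~\ref{Thm:Main}\textup{(c)}.
\end{Prop}

\begin{proof}
As before, it is enough to show that a positive multiple of $\phi = \phi_{\mu_1} \circ F_{\wt{\rho}}^{-1}$ is a Voiculescu transform. The Nevanlinna representation of $\phi_{\mu_1}$ is
\[
\phi_{\mu_1}(u) = a + \int_{\mf{R}} \frac{1 + x u}{u - x} \,d\xi(x),
\]
with $a \in \mf{R}$ and $\xi$ a finite positive measure. If $\xi = 0$, then $\phi = \phi_{\delta_a}$, so assume $\xi \neq 0$. Since $\abs{u - x}^2 \leq (1 + \abs{u}^2)(1 + x^2)$,
\[
\Im \phi_{\mu_1}(u) = - \Im u \int_{\mf{R}} \frac{1 + x^2}{\abs{u - x}^2} \,d\xi(x) \leq - \xi(\mf{R}) \frac{\Im u}{1 + \abs{u}^2},
\qquad u \in \mf{C}^+.
\]
Put $u = F_{\wt{\rho}}^{-1}(z) = z + \phi_{\wt{\rho}}(z)$. Because $\phi_{\wt{\rho}}$ is regular at infinity, it is bounded and $\abs{\Im \phi_{\wt{\rho}}(z)} \leq C \abs{\Im (1/z)}$ for large $\abs{z}$. So for $R$ large and $z \in \Omega_R$, we have $\Im u \geq \frac{1}{2} \Im z$ and $1 + \abs{u}^2 \leq 2 \abs{z}^2$. Thus $\phi$ is analytic on $\Omega_R$ and $\Im \phi(z) \leq \frac{1}{4} \xi(\mf{R}) \Im (1/z)$. Also $\phi(z)/z \to 0$ non-tangentially. Proposition~\ref{Prop:Criterion} now applies to $p \phi$ for $p \geq 4 R^2/\xi(\mf{R})$.
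\end{proof}

\begin{Example}
Some condition on $\wt{\rho}$ is necessary. Let $\wt{\rho}$ be the standard Cauchy distribution, with $F_{\wt{\rho}}(z) = z + i$, and let $\mu_t$ be the centered semicircle law of variance $t$. Define $\wt{\mu}_t$ by \eqref{Eq:Semigroup} with $\wt{\beta} = 0$ and $\wt{\gamma} = 1$. Both components of this semigroup have variance $t$, and by Lemmas~\ref{Lemma:Monotone} and~\ref{Lemma:Semigroups},
\[
\phi_{\mc{J}[\wt{\mu}_t]}(z) = -i + \frac{t}{z - i}.
\]
Suppose that this equals $\phi_\nu + (t/p) \phi_\omega$ for all $t > 0$, for some $\nu, \omega \in \mc{P}$ and $p > 0$. Then $\phi_\omega(z) = p/(z - i)$. So $(F_\omega(z) - i)(z - F_\omega(z)) = p$ on $\mf{C}^+$, or equivalently
\[
\bigl( 2 F_\omega(z) - z - i \bigr)^2 = (z - i)^2 - 4p.
\]
The right-hand side has a simple zero at $i + 2 \sqrt{p} \in \mf{C}^+$, which is impossible for the square of an analytic function. So this semigroup of finite variance has no representation of the form \eqref{Eq:Intro}.
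\end{Example}

\end{document}
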